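\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Geometric ergodicity and sharp convergence rates of Gibbs samplers for tame posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convergence bound is proven for Gibbs samplers with data augmentation and arbitrary blocks when the log posterior is tame, for example built from algebraic operations, $\exp$, $\log$ and the normal distribution function. Only two growth rates need to be checked. No drift condition, log-concavity or functional inequality is assumed. With normal priors, standard likelihoods and predictors that are polynomials of degree $\kappa + 1$ in the unknowns, the total variation distance after $t$ iterations is $O(\exp(-c t^{1/\kappa}))$ from every initialization. Bilinear models are therefore always geometrically ergodic. These include logistic and probit error-in-variable (EIV) regression with heavy-tailed or multiplicative errors, factor analysis and item response models. The exponent is attained for every $\kappa$, and one interaction term in probit EIV regression destroys geometric ergodicity for every data set. A central limit theorem and consistent standard errors hold in all of these cases, and also for Metropolis-within-Gibbs samplers.
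\end{abstract}

\tableofcontents

\section{Introduction}

Regression with error in the variables (EIV) is routine in epidemiology and the physical sciences \citep{Carroll2006}.
The responses are often binary or counts, the errors need not be Gaussian or additive, and the regression function need not be linear.
A Bayesian analysis treats the true features as additional unknowns.
The likelihood then contains products of unknowns, and the posterior can have ridges which become arbitrarily narrow in the tails.
The same is true of factor analysis, item response theory and many other latent variable models.

For $i = 1, \ldots, n$, let $Y_i$ be a response, $Z_i$ a vector of known features, and $X_i \in \R^p$ a noisy version of the true features $\A_i \in \R^p$.
Our running example is the generalized linear EIV model
\begin{subequations}
\label{eq:eiv}
\begin{align}
&Y_i | \eta_i \text{ has a specified distribution}, \qquad \eta_i = \Theta^T Z_i + \B^T \phi(\A_i),
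\\
&X_i = \A_i + e_i \text{ (Classical)} \qquad \text{or} \qquad \A_i = X_i + e_i \text{ (Berkson)},
\end{align}
\end{subequations}
where $\phi$ is a polynomial map of degree $\kappa \ge 1$.
The usual linear predictor has $\kappa = 1$, and quadratic terms or pairwise interactions give $\kappa = 2$.
The coefficients $(\Theta, \B)$ have a proper normal prior, as does each $\A_i$ in the classical model.

These posteriors have long been sampled with Gibbs samplers \citep{Richardson1993, Dellaportas1995}, and the augmentations of \citet{Albert1993} and \citet{Polson2013} make the conditionals standard in many cases.
A Monte Carlo standard error for the output is justified by a Markov chain central limit theorem.
The usual route to that theorem is geometric ergodicity, proven for one model and one blocking at a time \citep{Choi2013, Chakraborty2017, Wang2018}.
\citet{Brown2022} did this for a 3-variable sampler in \eqref{eq:eiv} with Gaussian responses, Gaussian errors and a linear predictor.
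He suggested that P\'olya-Gamma samplers for generalized linear EIV models should also be geometrically ergodic, and raised the question of non-Gaussian and non-additive errors.
Behind these questions is a broader one: can the convergence rate of a Gibbs sampler be read off from the form of the model?

The general results we know do not reach these posteriors.
They treat bounded perturbations of Gaussian or suitable log-concave densities \citep{Amit1996, Hwang1998}, strongly log-concave densities \citep{Ascolani2024}, or two-variable samplers with a Gaussian conditional of a special form \citep{BrownKhare2026}.
\citet{Goyal2025} allow non-log-concave targets, but assume a Poincar\'e inequality and conditionals which are uniformly H\"older continuous in total variation.
The second assumption already fails for probit EIV regression.
Weak Poincar\'e inequalities \citep{Rockner2001, Andrieu2026, Gao2026} give subgeometric rates once such an inequality has been established for the sampler.

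Our main contribution is a convergence bound for every posterior with a \textit{tame} log density and moderate growth.
Let $U \ge 1$ be the negative log posterior with the auxiliary variables integrated out.
Suppose $|x| \le C U(x)^a$, and suppose the observed and missing information are at most $C U(x)^b$.
Then any Gibbs sampler started at $x$ is within $\e$ of the posterior in total variation after
\[
C \left( U(x) + \log(1/\e) \right)^{\max\{1,\, 2a + b - 1\}}
\]
iterations.
The exponent does not depend on the dimension or the blocking.
For model \eqref{eq:eiv} it equals $\kappa$, so the case $\kappa = 1$ confirms Brown's suggestion and also covers Student and multiplicative errors.
We prove a matching lower bound for every $\kappa$.
Geometric ergodicity can therefore fail in ordinary models with proper normal priors, but our upper bound still gives the central limit theorem.

The proof replaces the drift function with a Lipschitz vector field along which $U$ decreases.
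The field is built on finitely many points by differentiating tame curves, an idea from the gradient inequality of \citet{Kurdyka1998}, and is made global by the finiteness principle of \citet{Fefferman2018}.
Lipschitz vector fields and selections have been used in tame geometry for other purposes \citep{Mostowski1985, Parusinski2023}.

Section~\ref{section:general} proves the general bound and applies it to EIV regression and to Metropolis-within-Gibbs samplers.
Section~\ref{section:lower} shows that the rate is sharp and that tameness cannot be dropped.
Section~\ref{section:conclusion} discusses what remains open.

\section{General Gibbs Sampler for tame posteriors}
\label{section:general}

We write $|\cdot|$ for the Euclidean norm and its operator norm.
Constants $c, C \in (0, \infty)$ may change from line to line.
They may depend on the posterior and the sampler, but not on the initialization or the iteration.

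Fix an o-minimal expansion of the real field in which $\exp$ and the normal distribution function $\Phi$ are definable; one exists by \citet{Speissegger1999}.
A set or function is \textit{tame} if it is definable in this structure.
For applications it is enough to know that any function obtained from polynomials, $\exp$, $\log$, real powers and $\Phi$ by finitely many arithmetic operations and compositions is tame.
We use three standard facts \citep[Chapters 1, 3, 6, 7]{Dries1998}.
\begin{enumerate}
\item[(T1)] A set defined by a first-order formula involving tame functions is tame. In particular, derivatives of tame functions are tame. A tame subset of $\R$ is a finite union of points and intervals.
\item[(T2)] If a tame subset of $\R \times \R^N$ has a nonempty fiber over every large $h$, then a point of each such fiber can be chosen as a tame function of $h$.
\item[(T3)] A tame real function on a half-line is $C^1$ and monotone for all large arguments.
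\end{enumerate}

For $x \in \R^d$ and an auxiliary variable $w$ with $\sigma$-finite reference measure $\mu$, let $\Pi$ have density proportional to
\begin{align}
\pi(x, w) = e^{-U(x)} q(w | x).
\label{eq:density}
\end{align}
Here $q(\cdot | x)$ is a positive probability density which is $C^1$ in $x$ for each $w$.
The variable $w$ holds augmented data and covariance parameters, and it may be absent.
The \textit{missing information} is
\[
\mathcal{I}(x) = \int \nabla_x \log q(w | x) \, \nabla_x \log q(w | x)^T q(w | x) \, \mu(dw).
\]
We assume the following.
\begin{enumerate}
\item[(A1)] $U : \R^d \to [1, \infty)$ is $C^2$ and tame.
\item[(A2)] $|x| \le C U(x)^a$ for some $a > 0$ and all $x$.
\item[(A3)] $|\nabla^2 U(x)|$ and $|\mathcal{I}(x)|$ are at most $\Lambda(U(x))$, where $\Lambda \ge 1$ is nondecreasing and $\log \Lambda(h) = o(h)$ as $h \to \infty$.
\end{enumerate}
The density $q$ need not be tame.

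Partition $\{1, \ldots, d\}$ into blocks $I_1, \ldots, I_k$ in any way and in any order.
We assume the full conditionals defined by \eqref{eq:density} are proper at every point.
One iteration of the Gibbs sampler is as follows.
\begin{enumerate}
\item Generate $w \sim q(\cdot | x)$.
\item For $j = 1, \ldots, k$, generate $x_{I_j}$ from its conditional given $w$ and the other coordinates.
\end{enumerate}
Denote the kernels of these updates by $K_0, K_1, \ldots, K_k$, so the Markov kernel is $P = K_0 K_1 \cdots K_k$.
It does not depend on the current value of $w$, and we write
\[
d_t(x) = \sup_{0 \le F \le 1} \left| P^t F(x) - \int F d\Pi \right|.
\]
The norm and inner product of $L^2(\Pi)$ are $\norm{\cdot}$ and $\langle \cdot, \cdot \rangle$.

We record three elementary bounds.
With $G(h) = \sqrt{2 h \Lambda(h)}$,
\begin{align}
|\nabla U(x)| \le G(U(x)).
\label{eq:gradient}
\end{align}
Indeed, move from $x$ in the direction $-\nabla U(x)$ for a distance $|\nabla U(x)| / \Lambda(U(x))$.
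By (A3), $U$ decreases all along this segment, and in total by at least $|\nabla U(x)|^2 / (2\Lambda(U(x)))$.
This cannot exceed $U(x)$.
Next, for $h > 4$,
\begin{align}
U(x) \le h, \quad |y - x| \le \Lambda(2h)^{-1/2}
\quad \Longrightarrow \quad |U(y) - U(x)| \le 2\sqrt{h} < h,
\label{eq:ball}
\end{align}
since \eqref{eq:gradient} gives this bound along the segment until $U$ first reaches $2h$, which it therefore never does.
Finally, (A2) gives, for every set $J$ of coordinates and uniformly in the remaining coordinates,
\begin{align}
\int e^{-U/2} dx_J \le C
\qquad \text{and so} \qquad
\int_{U > h} e^{-U} dx_J \le C e^{-h/2}.
\label{eq:tail}
\end{align}

The following vector field on the shell $S_h = \{ h \le U \le 8h \}$ takes the place of a drift function.
Its construction is the only use of tameness.

\begin{lemma}
\label{lemma:field}
There is a constant $C_1$ such that for all large $h$, there is a $1/(4d)$-Lipschitz map $v : \R^d \to \R^d$ with $|v| \le C_1 h^{a - 1}$ and
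\[
1/2 \le \nabla U(x)^T v(x) \le 9 \qquad \text{for all } x \in S_h.
\]
\end{lemma}
\begin{proof}
We use the following theorem \citep[Theorem 1.1]{Fefferman2018}.
Assign a nonempty compact convex subset of $\R^d$ to each point of a metric space.
If every set of at most $2^d$ points admits a $\lambda$-Lipschitz selection, then the whole space admits a $c_d \lambda$-Lipschitz selection, where $c_d$ depends only on $d$.

By (A2), $|x| \le C_0 h^a$ on $S_h$ for some constant $C_0$.
Set $C_1 = a C_0 + 1$, $\lambda = 1/(4 d c_d)$, $\rho_h = e^{-\lambda h / 2}$, and
\[
\mathcal{C}_h(x) = \left\{ u \in \R^d : |u| \le C_1 h^{a - 1}, \ 3/4 \le \nabla U(x)^T u \le 35/4 \right\}.
\]
We claim that for all large $h$, any $N \le 2^d$ points $x_i \in S_h$ with pairwise distances at least $\rho_h$ admit $u_i \in \mathcal{C}_h(x_i)$ with $|u_i - u_j| \le \lambda |x_i - x_j|$.
The case $N = 1$ says that $\mathcal{C}_h(x)$ is nonempty.

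Suppose the claim fails for some $N$ and an unbounded set of $h$.
The set of counterexamples $(h, x_1, \ldots, x_N)$ is tame.
By (T1)--(T3), there are tame $C^1$ curves $x_i(h)$ forming a counterexample for every large $h$.
If $y$ is a tame real function and $s > 0$, then $y'(h) / h^{s - 1}$ has a limit in $[-\infty, \infty]$ by (T3), so l'H\^opital's rule gives
\begin{align}
\lim_{h \to \infty} \frac{y'(h)}{s h^{s - 1}} = \lim_{h \to \infty} \frac{y(h)}{h^s}.
\label{eq:hopital}
\end{align}
Apply \eqref{eq:hopital} to the coordinates of $x_i$ with $s = a$, and to $U(x_i)$ with $s = 1$.
We get $\lim |x_i'| / h^{a - 1} \le a C_0$ and $\lim \nabla U(x_i)^T x_i' \in [1, 8]$.
Hence $x_i' \in \mathcal{C}_h(x_i)$ for large $h$.

For $i \ne j$, let $z = x_i - x_j$, so $\rho_h \le |z| \le 2 C_0 h^a$.
Using \eqref{eq:hopital} with $s = 1$, the derivative of $\log |z|$ has a limit in $[-\lambda/2, 0]$ and the derivative of $z / |z|$ tends to $0$.
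Since
\[
\frac{z'}{|z|} = (\log |z|)' \frac{z}{|z|} + \left( \frac{z}{|z|} \right)',
\]
we have $|z'| \le \lambda |z|$ for large $h$.
Thus $u_i = x_i'(h)$ is a selection.
This contradiction proves the claim.

Take a maximal $\rho_h$-separated subset of the compact set $S_h$.
By the claim and the finiteness principle, $\mathcal{C}_h$ has a $1/(4d)$-Lipschitz selection on this subset.
Extend it to $\R^d$ by Kirszbraun's theorem and project onto the ball of radius $C_1 h^{a - 1}$ to obtain $v$.
Each $y \in S_h$ is within $\rho_h$ of a point $x$ of the subset.
For large $h$, the segment between them lies in $\{ U \le 16 h \}$ by \eqref{eq:ball}, and so
\[
|\nabla U(y)^T v(y) - \nabla U(x)^T v(x)| \le \rho_h \left[ \Lambda(16 h) C_1 h^{a - 1} + G(16 h) \right].
\]
This is at most $1/4$ for large $h$ because $\log \Lambda(h) = o(h)$.
\end{proof}

Near the level $U = h$, the field lowers $U$ by one unit within a distance of order $h^{a - 1}$, while the sampler diffuses with steps of order at least $\Lambda(h)^{-1/2}$.
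This suggests measuring the number of iterations per unit of $U$ by
\[
\Gamma(H) = \sup_{1 \le h \le H} h^{2a - 2} \Lambda(h) \ge 1.
\]
Our main result shows that this count is an upper bound.

\begin{theorem}
\label{theorem:main}
Assume (A1)--(A3).
There is a constant $C$ such that for every $x \in \R^d$ and $\e \in (0, 1)$, with $H = U(x) + \log(1/\e)$,
\[
d_t(x) \le \e \qquad \text{for all } t \ge C H \, \Gamma(C H).
\]
If $\Gamma$ is bounded, there is also a $\rho < 1$ with $\Var_\Pi(P F) \le \rho \Var_\Pi(F)$ for all $F \in L^2(\Pi)$.
\end{theorem}
\begin{proof}
Define $\En_j(F) = \langle F, (I - K_j) F \rangle$ and $\En = \sum_{j = 0}^k \En_j$.
Each $K_j$ is an orthogonal projection, so $\En_j(F) = \norm{F - K_j F}^2$.
Steps 1--3 prove a weak Poincar\'e inequality for $\En$.
Step 4 turns it into a decay of variance, and Step 5 treats the initialization.

\textit{Step 1: removing the auxiliary variable.}
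For bounded $F$, let $f(x) = K_0 F(x)$ and
\[
g(x)^2 = \sum_{j = 1}^k \int \left( f(x) - K_j F(x, w) \right)^2 q(w | x) \, \mu(dw).
\]
Then $\norm{g}^2 \le 2 k \En(F)$, and $g$ is unchanged when a constant is added to $F$.
Suppose $x$ and $y$ differ in one coordinate, the segment between them lies in $\{ U \le h \}$, and $|x - y| \le \Lambda(h)^{-1/2}$.
We show that
\begin{align}
|f(x) - f(y)| \le \sqrt{2} \left( g(x) + g(y) \right),
\label{eq:pointwise}
\end{align}
which is a pointwise gradient bound in the style of \citet{Hajlasz1996}.
By Cauchy-Schwarz and (A3),
\[
\int |q(w | x) - q(w | y)| \, \mu(dw) \le |x - y| \Lambda(h)^{1/2} \le 1.
\]
So the measure $\min\{ q(w | x), q(w | y) \} \mu(dw)$ has mass at least $1/2$.
If the coordinate belongs to $I_j$, then $K_j F(x, w) = K_j F(y, w)$.
The triangle inequality in $L^2$ of this measure gives \eqref{eq:pointwise}.

\textit{Step 2: an estimate on one shell.}
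Let $h \ge 128$ be large enough for Lemma~\ref{lemma:field}, and set
\[
r = \Lambda(16 h)^{-1/2}, \qquad \tau = \min\left\{ 1, r / (C_1 h^{a - 1}) \right\}.
\]
Let $T$ be the time-$\tau$ flow of $-v$.
Then $|Tx - x| \le r$.
By Gr\"onwall's inequality, $T^{-1}$ is $e^{\tau/(4d)}$-Lipschitz and $x \mapsto Tx - x$ is $1/2$-Lipschitz.

Let $\chi : \R \to [0, 1]$ be $1$-Lipschitz, equal to $1$ on $[3, 6]$ and $0$ outside $(2, 7)$.
Define $u = \chi(U/h) f$, and let $D$ be the set of $x$ such that $U(x)$ or $U(Tx)$ lies in $(2h, 7h)$.
Both $u$ and $u \circ T$ vanish off $D$.
Inside $S_h$ the flow decreases $U$ at a rate between $1/2$ and $9$.
So the trajectory from $x \in D$ stays in $S_h$ up to time $\tau$, and
\begin{align}
\tau / 2 \le U(x) - U(Tx) \le 9 \tau, \qquad x \in D.
\label{eq:descent}
\end{align}
The Jacobian of $T^{-1}$ is at most $e^{\tau/4}$, so
\[
\int u(Tx)^2 e^{-U(x)} dx \le e^{-\tau/2} \int u(Tx)^2 e^{-U(Tx)} dx \le e^{-\tau/4} \int u^2 e^{-U} dx.
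\]
Using $1 - e^{-\tau/8} \ge \tau/16$ and then the upper bound in \eqref{eq:descent},
\begin{align}
\frac{\tau}{16} \norm{u}
\le \norm{u - u \circ T}
\le \norm{(f - f \circ T) 1_D} + \frac{9 \tau}{h} \norm{f 1_{S_h}}.
\label{eq:hardy}
\end{align}

We now join $x \in D$ to $Tx$ by coordinate moves, taking the downhill moves first.
By \eqref{eq:ball}, the ball of radius $r$ about $x$ lies in $S_h^* = \{ h/2 \le U \le 16 h \}$.
Hence
\begin{align}
|U(x + y) - U(x) - \nabla U(x)^T y| \le 1/2 \qquad \text{for } |y| \le r.
\label{eq:taylor}
\end{align}
Let $z = Tx - x$.
By \eqref{eq:descent} and \eqref{eq:taylor}, $\sum_i \partial_i U(x) z_i \le 1/2$.
Order the coordinates so that the negative terms of this sum come first.
Then every partial sum is at most $1/2$.
For $J \subseteq \{1, \ldots, d\}$, let $T_J x$ agree with $Tx$ on $J$ and with $x$ elsewhere.
Changing coordinates in the chosen order gives a path from $x$ to $Tx$ inside the ball.
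Its vertices have the form $T_J x$, and they satisfy $U(T_J x) \le U(x) + 1$ by \eqref{eq:taylor}.
Applying \eqref{eq:pointwise} at level $16 h$ to each edge,
\[
|f(x) - f(Tx)| \le 2 \sqrt{2} \sum_{J} g(T_J x) \, 1\{ U(T_J x) \le U(x) + 1 \}.
\]
Each $T_J$ is the identity plus a $1/2$-Lipschitz map, so its inverse is $2$-Lipschitz.
Changing variables,
\[
\int_D g(T_J x)^2 \, 1\{ U(T_J x) \le U(x) + 1 \} \, e^{-U(x)} dx \le 2^d e \int_{S_h^*} g^2 e^{-U} dx.
\]
Substituting into \eqref{eq:hardy} and using $\tau^{-2} \le C \Gamma(16 h)$,
\begin{align}
\norm{f 1_{\{3h \le U \le 6h\}}}^2 \le C \Gamma(16 h) \norm{g 1_{S_h^*}}^2 + 2 (144 / h)^2 \norm{f}^2.
\label{eq:shell}
\end{align}

\textit{Step 3: a weak Poincar\'e inequality.}
Fix $h_1$ so large that Step 2 applies to all $h \ge h_1$ and $\sum_{i \ge 0} 2 (144 / (2^i h_1))^2 \le 1/2$.
Fix a compact cube $Q$, parallel to the axes, containing $\{ U \le 3 h_1 \}$.
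Let $F$ take values in $[0, 1]$, and then subtract a constant so that $\int_Q f dx = 0$.
We still have $|f| \le 1$.

Let $x, y$ be independent and uniform on $Q$.
Divide the segment between them into $N$ equal pieces and replace each piece by $d$ coordinate moves in a fixed order.
For a fixed large $N$, \eqref{eq:pointwise} applies to every move.
Each vertex has coordinates $(1 - s_i) x_i + s_i y_i$ with nonrandom $s_i \in [0, 1]$, so its density is at most $2^d$ times the uniform density on $Q$.
Summing \eqref{eq:pointwise} along the path, squaring and taking expectations gives $\int_Q f^2 dx \le C \int_Q g^2 dx$.
Since $U$ is bounded on $Q$, we get $\norm{f 1_Q}^2 \le C \norm{g}^2$.

For $L \ge h_1$, add to this the bounds \eqref{eq:shell} for all $h = 2^i h_1 \le L$.
The sets on the left cover $\{ U \le L \}$, and each point lies in at most six of the sets $S_h^*$.
Therefore
\[
\norm{f}^2 \le C \Gamma(16 L) \norm{g}^2 + \tfrac{1}{2} \norm{f}^2 + \Pi(U > L).
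\]
Since $\Var_\Pi(F) \le \norm{F}^2 = \En_0(F) + \norm{f}^2$, the bound \eqref{eq:tail} gives
\begin{align}
\Var_\Pi(F) \le C \Gamma(16 L) \En(F) + C e^{-L/2}
\qquad \text{for } 0 \le F \le 1, \ L \ge h_1.
\label{eq:wpi}
\end{align}

\textit{Step 4: decay of the variance.}
This step is standard; compare \citet{Chlebicka2025} and \citet{Andrieu2026}.
It uses only that each $K_j$ is a self-adjoint Markov operator with $0 \le K_j \le I$, which implies
\[
\norm{F - K_j F}^2 \le \En_j(F) \le \norm{F}^2 - \norm{K_j F}^2.
\]
Set $F_{k + 1} = F$, $F_j = K_j F_{j + 1}$ and $\Delta_j = \norm{F_{j + 1}}^2 - \norm{F_j}^2$, so that $F_0 = PF$.
Since $\En_j^{1/2}$ is a seminorm bounded by the norm,
\[
\En_j(F)^{1/2} \le \En_j(F_{j + 1})^{1/2} + \norm{F - F_{j + 1}} \le \sum_{i = j}^k \Delta_i^{1/2}.
\]
Hence $\En(F) \le (k + 1)^2 [\Var_\Pi(F) - \Var_\Pi(PF)]$.
If $\Gamma$ is bounded, letting $L \to \infty$ in \eqref{eq:wpi} proves the last assertion of the theorem for bounded $F$, and then for all $F$ by density.

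In general, let $0 \le F \le 1$ and $V_t = \Var_\Pi(P^t F)$.
Applying \eqref{eq:wpi} to $P^t F$ gives $V_t \le C \Gamma(16 L) (V_t - V_{t + 1}) + C e^{-L/2}$.
Iterating,
\begin{align}
V_t \le \exp\left( -\frac{t}{C \Gamma(16 L)} \right) + C e^{-L/2}.
\label{eq:variance}
\end{align}

\textit{Step 5: the initialization.}
Denote the initial point by $x^0$.
We show that the law $\nu$ after one iteration satisfies
\begin{align}
\nu \le e^{C H} \Pi + \nu'
\qquad \text{for a measure $\nu' \ge 0$ of mass at most } \e/2.
\label{eq:warm}
\end{align}
Let $J_j = I_1 \cup \cdots \cup I_j$ and $J_0 = \emptyset$.
Let $\sigma_j$ be the measure $\pi(x, w) dx_{J_j} \mu(dw)$ with the other coordinates fixed at those of $x^0$.
The law after the first draw of $w$ is $e^{U(x^0)} \sigma_0$.
Also $\sigma_j K_j = \sigma_j$, and $\sigma_k$ is a constant multiple of $\Pi$.

For $j \ge 1$ and $\delta \in (0, 1]$, restrict $\sigma_j$ to $\{ |x_{I_j} - x^0_{I_j}| \le \delta \}$ and divide by the volume of this ball.
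Call the result $\sigma'$, so $\sigma' K_j \le C \delta^{-d} \sigma_j$.
For a unit vector $z$, \eqref{eq:gradient} and (A3) give
\[
\int |z^T \nabla_x \pi(x, w)| \, \mu(dw) \le \left[ G(U) + \Lambda(U)^{1/2} \right] e^{-U} \le C e^{-U/2}.
\]
By \eqref{eq:tail}, the marginals of $(x_{J_{j - 1}}, w)$ under $\sigma_{j - 1}$ and $\sigma'$ therefore differ by at most $C \delta$ in $L^1$.
The images of these two measures under $K_j$ depend only on those marginals.
So $\sigma_{j - 1} K_j$ is at most $C \delta^{-d} \sigma_j$ plus a measure of mass $C \delta$.

Suppose the law before update $j$ is at most $M_{j - 1} \sigma_{j - 1}$ plus a measure of mass $(j - 1) \e / (2k)$, where $M_{j - 1} \ge 1$.
Choose $\delta = c \e / M_{j - 1}$ with $c$ small.
Then the law after update $j$ is at most $M_j \sigma_j$ plus a measure of mass $j \e / (2k)$, with $M_j = C M_{j - 1}^{d + 1} \e^{-d}$.
Since $M_0 = e^{U(x^0)}$ and $H \ge 1$, we get $\log M_k \le C H$.
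This proves \eqref{eq:warm}.

For $0 \le F \le 1$, \eqref{eq:warm} gives
\[
\left| P^{t + 1} F(x^0) - \int F d\Pi \right| \le e^{C H} V_t^{1/2} + \e/2.
\]
Take $L$ to be a large multiple of $H$ and $t \ge C L \Gamma(16 L)$ in \eqref{eq:variance}.
The first term is then at most $e^{-H}/2 \le \e/2$.
\end{proof}

\begin{corollary}
\label{corollary:clt}
Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] If $\Lambda(h) \le C h^b$ and $\gamma = \max\{1, 2a + b - 1\}$, then
\[
d_t(x) \le \exp\left( U(x)/2 - c t^{1/\gamma} \right).
\]
In particular, the sampler is geometrically ergodic when $2a + b \le 2$.
\item[(ii)] For every $s > 0$, there is a $C_s$ with $d_t(x) \le C_s e^{U(x)/2} t^{-s}$.
\item[(iii)] Let $f$ be vector-valued with $\int |f|^{2 + \delta} d\Pi < \infty$ for some $\delta > 0$, and let $\bar{f}_N$ be its average over $N$ iterations.
For any initial distribution, $\sqrt{N} (\bar{f}_N - \int f d\Pi)$ is asymptotically normal.
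The batch means estimator of its covariance, with batch size $\lfloor N^\alpha \rfloor$, is strongly consistent for all $\alpha < 1$ close enough to $1$.
If $\Gamma$ is bounded, $\delta = 0$ suffices for asymptotic normality.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), $H \Gamma(C H) \le C H^\gamma$, and solving for $\e$ in Theorem~\ref{theorem:main} gives $d_t(x) \le \exp(U(x) - c t^{1/\gamma})$.
In (ii), $H \Gamma(C H) \le C_s e^{H/(2s)}$ gives $d_t(x) \le C_s e^{U(x)} t^{-2s}$.
In both cases use $d_t \le d_t^{1/2}$.

By (ii) and \eqref{eq:tail}, the chain is Harris ergodic and $d_t(x) \le M(x) t^{-s}$ with $\int M d\Pi < \infty$ and $s > 1 + 2/\delta$.
These are the hypotheses of the central limit theorem for polynomially ergodic chains \citep{Jones2004} and of the batch means theorem \citep[Theorem 2]{Vats2019}.
If $\Gamma$ is bounded, $I - P$ is invertible on the mean-zero functions in $L^2(\Pi)$.
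The central limit theorem then holds at stationarity \citep{Gordin1978}, and hence for every initial distribution \citep[Proposition 17.1.6]{Meyn2009}.
\end{proof}

\subsection{Bayesian generalized linear EIV regression}
\label{section:glm}

The assumptions can be checked one likelihood term at a time.
Call $e^{-\ell(\eta)} q(w | \eta)$ a \textit{regular factor} if it is bounded in $\eta$ for each $w$, the function $\ell$ is tame, $C^2$ and bounded below with bounded Hessian, and $q$ is a positive density, $C^1$ in $\eta$, with bounded information $\mathcal{I}(\eta)$.
In the following examples the factor is Gaussian in $\eta$ for fixed $w$.
By the identity of \citet{Louis1982}, $\nabla^2 \ell + \mathcal{I}$ is the expectation under $q$ of the precision of this Gaussian.

\begin{enumerate}
\item[(a)] \textit{Gaussian residuals with known covariance.} Here $\ell$ is quadratic and $w$ is absent.

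\item[(b)] \textit{Gaussian residuals with unknown covariance.}
Let $\eta \in \R^{n \times m}$ have independent $N_m(0, \Sigma)$ rows, and give $w = \Sigma$ a proper inverse-Wishart prior with parameters $(a_0, B_0)$.
With $B = B_0 + \eta^T \eta$, we have $\ell = \frac{n + a_0}{2} \log \det B$.
Given $\eta$, we can write $\Sigma^{-1} = B^{-1/2} W B^{-1/2}$ with $W$ a standard Wishart matrix.
The information in a direction $\zeta$ is the variance of $\tr(W B^{-1/2} \eta^T \zeta B^{-1/2})$.
Since $|\eta B^{-1/2}| \le 1$ and $|B^{-1}| \le |B_0^{-1}|$, the information and the expected precision are bounded. Hence so is $\nabla^2 \ell$.

\item[(c)] \textit{Multivariate Student residuals with known scale and degrees of freedom.}
With $w$ the mixing variance, this is (b) with $m = 1$ after a linear change of $\eta$.

\item[(d)] \textit{Logistic, binomial and negative binomial responses.}
Here $\ell = N \log(1 + e^\eta) - y \eta$ with known $N > 0$ and $0 \le y \le N$, and $w$ is the P\'olya-Gamma variable of \citet{Polson2013}.
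Then $\ell'' + \mathcal{I} = N \tanh(\eta/2) / (2\eta) \le N/4$, and both terms are nonnegative.

\item[(e)] \textit{Probit responses.}
Here $\ell = -\log \Phi(\pm \eta)$ and $w$ is the truncated normal variable of \citet{Albert1993}.
Then $\ell'' + \mathcal{I} = 1$, and both terms are nonnegative.
\end{enumerate}

\begin{corollary}
\label{corollary:polynomial}
Let $\kappa \ge 1$.
Suppose the posterior is proportional to a nondegenerate normal density in $x$ times finitely many regular factors $e^{-\ell_i(\eta_i(x))} q_i(w_i | \eta_i(x))$, where each $\eta_i$ is a polynomial map of degree at most $\kappa + 1$.
Then, with $w = (w_i)_i$ and for every blocking and ordering of $x$,
\[
d_t(x) \le \exp\left( U(x)/2 - c t^{1/\kappa} \right),
\]
and Corollary~\ref{corollary:clt}(iii) applies.
If $\kappa = 1$, the sampler is geometrically ergodic and $\Gamma$ is bounded.
\end{corollary}
\begin{proof}
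Add a constant so that $U \ge 1$.
Then (A1) holds and the full conditionals are proper.
As each $\ell_i$ is bounded below, $|x|^2 \le C U$ and $\ell_i(\eta_i) - \inf \ell_i \le C U$.
So (A2) holds with $a = 1/2$, and the argument for \eqref{eq:gradient} gives $|\nabla \ell_i(\eta_i)| \le C U^{1/2}$.
By the chain rule and the conditional independence of the $w_i$,
\[
|\nabla^2 U| + |\mathcal{I}| \le C (1 + |x|)^{2\kappa} + C U^{1/2} (1 + |x|)^{\kappa - 1} \le C U^\kappa.
\]
Apply Corollary~\ref{corollary:clt} with $b = \kappa$.
\end{proof}

Now consider the EIV model \eqref{eq:eiv} with a response of any of the types (a)--(e).
Berkson errors are taken to be of type (a).
Classical errors may be of type (a), (b) or (c).
They may also have a multiplicative part, $X_i = \operatorname{diag}(\xi_i) \A_i + e_i$, where $\xi_i$ has a known nondegenerate normal distribution.
A continuous response may itself be observed with Gaussian error of known covariance.
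When $\kappa = 1$, all conditionals in the following sampler are standard.
\begin{enumerate}
\item Generate the covariance matrices, mixing variances, and P\'olya-Gamma or truncated normal variables. These are conditionally independent.
\item Generate $(\Theta, \B)$ and any latent true responses from their joint normal conditional.
\item Generate the $\A_i$, and then the $\xi_i$ if present, from their normal conditionals.
\end{enumerate}
Let $x$ collect the variables in the last two steps.
Each has a normal factor coming from its prior or from an error distribution with known covariance.
Every predictor and residual is a polynomial in $x$ of degree at most $\kappa + 1$.
Corollary~\ref{corollary:polynomial} gives the following result.

\begin{corollary}
\label{corollary:eiv}
For each of these EIV models with $\kappa = 1$, the Gibbs sampler is geometrically ergodic for all data and all hyperparameters, and remains so under any other blocking or ordering of $x$.
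For general $\kappa$, the bound of Corollary~\ref{corollary:polynomial} holds.
\end{corollary}

The four samplers of \citet{Brown2022} are the cases with responses of type (b) and errors of type (a).
The case $\kappa = 1$ of Corollary~\ref{corollary:polynomial} also covers factor analysis with inverse-gamma noise variances, low-rank matrix factorization, and two-parameter probit or logistic item response models \citep{Albert1992}, whenever the loadings, intercepts and scores have fixed proper normal priors.

\subsection{Bayesian nonlinear EIV regression with Metropolis updates}

In nonlinear models some conditionals cannot be sampled directly.
Suppose now that $w$ is absent.
Let each $K_j$, $j \ge 1$, be either an exact update or a random walk Metropolis update of the block $I_j$ with a fixed nondegenerate centered normal increment.

\begin{theorem}
\label{theorem:mwg}
Assume (A1)--(A3).
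With $H = U(x) + \log(1/\e)$, the Metropolis-within-Gibbs sampler satisfies $d_t(x) \le \e$ for all $t \ge C H \, G(C H)^d \, \Gamma(C H)$.
Consequently, Corollary~\ref{corollary:clt}(ii) holds, and so does Corollary~\ref{corollary:clt}(iii) for $\delta > 0$.
\end{theorem}
\begin{proof}
We give the changes to the proof of Theorem~\ref{theorem:main}.
A Metropolis update is self-adjoint.
It is also positive, because both the normal kernel and $\min\{ \pi(x), \pi(y) \} = \int_0^\infty 1\{ \pi(x) > s \} 1\{ \pi(y) > s \} ds$ are positive semidefinite kernels; see also \citet[Lemma 3.1]{Baxendale2005}.
So Step 4 applies.

In Step 1, take $f = F$ and $g(x)^2 = \sum_j \int (F(z) - F(x))^2 K_j(x, dz)$, so $\norm{g}^2 = 2 \En(F)$.
Let $x, y$ be as in that step with $h > 4$, differing in block $j$ and labelled so that $U(y) \le U(x)$.
By \eqref{eq:gradient} and \eqref{eq:ball},
\begin{align}
U(z) \le U(y) + 1 \qquad \text{when } U(y) \le h \text{ and } |z - y| \le 1/G(2h).
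\label{eq:small_ball}
\end{align}
Since $|x - y| \le 1$, Metropolis updates from $x$ and from $y$ both have density at least $c$ on this ball within block $j$.
Exact updates from $x$ and $y$ coincide.
In both cases $K_j(x, \cdot)$ and $K_j(y, \cdot)$ share a component of mass at least $c G(2h)^{-d}$.
So \eqref{eq:pointwise} holds with $\sqrt{2}$ replaced by $C G(2h)^{d/2}$.
Steps 2--4 then give \eqref{eq:variance} with $\Gamma(16 L)$ replaced by $G(32 L)^d \Gamma(16 L)$.

It remains to replace Step 5.
Let $k_j(x, y)$ be the density of the moves of $K_j$.
For $U(x) \le h$, we have $k_j(y, x) \le b_h := C G(2h)^d$.
This is clear for a Metropolis update and follows from \eqref{eq:small_ball} for an exact update.
By reversibility, $e^{-U(x)} k_j(x, y) \le b_h e^{-U(y)}$.

For a set $S$ of blocks, let $\sigma_S$ be $e^{-U}$ times Lebesgue measure on these blocks, with the other coordinates fixed at those of $x^0$.
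Then $\sigma_S K_j = \sigma_S$ for $j \in S$, and
\[
(1_{\{U \le h\}} \sigma_S) K_j \le \sigma_S + b_h \sigma_{S \cup \{j\}} \qquad \text{for } j \notin S.
\]
Consider the state after $s$ block updates, on the event that $U \le h$ at all earlier times and exactly the blocks in $S$ have moved.
By induction, its law is at most $e^{U(x^0)} (s b_h)^{|S|} \sigma_S$.
By \eqref{eq:tail}, the probability of exceeding level $h$ within $s$ updates is at most $C s (s b_h)^k e^{U(x^0) - h/2}$.

Below level $h$, each update moves with probability at least $c G(2h)^{-d}$ by \eqref{eq:small_ball}.
Take $s = k \lceil C h G(2h)^d \rceil$.
The probability that the chain stays below level $h$ and some block never moves is then at most $k e^{-h}$.
Since $\log(s b_h) = o(h)$, the law after $s/k$ iterations is at most $C e^{U(x^0) + h/4} \Pi$ plus a measure of mass $C e^{U(x^0) - h/4}$.
Taking $h$ to be a large multiple of $H$ gives \eqref{eq:warm} after $C H G(C H)^d$ iterations, and the proof ends as before.
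The consequences follow as in Corollary~\ref{corollary:clt}, since the bound on $t$ is $e^{o(H)}$.
\end{proof}

\begin{corollary}
Suppose the posterior is a nondegenerate normal density times $e^{-\ell(x)}$, where $\ell$ is tame, $C^2$ and bounded below, and $|\nabla^2 \ell| \le C e^{C |x|} (1 + |\ell|)^C$.
Then the conclusions of Theorem~\ref{theorem:mwg} hold.
\end{corollary}
\begin{proof}
We have $|x|^2 + |\ell| \le C U$, so (A1)--(A3) hold with $a = 1/2$ and $\Lambda(h) = e^{C \sqrt{h}}$.
\end{proof}

This includes Poisson EIV regression, since $e^\eta \le C(1 + |e^\eta - y \eta|)$ for a fixed count $y$.
It also includes log-normal multiplicative errors, with $\log \A_i$ as the unknown, and regression functions given by neural networks with logistic or softplus activations.

\section{Lower bounds}
\label{section:lower}

\subsection{Limitations of the Gibbs sampler with interactions}

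Consider \eqref{eq:eiv} with $p = \kappa$, classical or Berkson Gaussian errors of known covariance, and the probit response
\begin{align}
Y_i | \eta_i \sim \text{Bernoulli}(\Phi(\eta_i)), \qquad \eta_i = \theta^T Z_i + \beta \A_{i1} \cdots \A_{i\kappa}.
\label{eq:interaction}
\end{align}
The natural sampler generates the truncated normal variables $w$, and then $\theta$, $\beta$ and each column of the $n \times \kappa$ matrix $\A$, in any fixed order.
These last conditionals are all normal.

\begin{theorem}
\label{theorem:lower}
For every $\kappa \ge 1$, $n \ge 1$, data set and choice of hyperparameters in \eqref{eq:interaction}, there is a constant $C$ such that for all large $t$,
\[
\sup_{U(x) \le C t^{1/\kappa}} d_t(x) \ge \frac{1}{2}
\qquad \text{and} \qquad
\int d_t \, d\Pi \ge \exp(-C t^{1/\kappa}).
\]
For $\kappa \ge 2$, the sampler is not geometrically ergodic.
\end{theorem}
\begin{proof}
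We use exponential weights in the manner of \citet{Davies1987}.
Write $u = (\beta, \A)$.
Choose a vector of signs $s$ such that, at $u = s$, the product $\beta \A_{i1} \cdots \A_{i\kappa}$ equals $2 Y_i - 1$ for every $i$.
For large $R$, define
\[
E = \{ |\theta| \le 1, \ |u - 3Rs|_\infty \le R \},
\qquad
D = \{ |u - 3Rs|_\infty < 2R \}.
\]
On $E$, each probit likelihood is at least $1/2$.
So there is a constant $C_2$ such that $U \le C_2 R^2$ on $E$ and $\Pi(E) \ge e^{-C_2 R^2}$.
Also $\Pi(D) \to 0$ as $R \to \infty$.

Let $\lambda = 4 C_2$ and $\psi = \lambda R \max\{ 2R - |u - 3Rs|_\infty, 0 \}$.
This function is bounded and $\lambda R$-Lipschitz, vanishes off $D$, and is at least $\lambda R^2$ on $E$.
By the conditional Cauchy-Schwarz inequality,
\[
\norm{e^\psi K_j (e^{-\psi} F)}^2 \le \int K_j(e^{2\psi}) \, K_j(e^{-2\psi}) \, K_j(F^2) \, d\Pi.
\]
The product $K_j(e^{2\psi}) K_j(e^{-2\psi})$ equals $1$ for the updates of $w$ and $\theta$.
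For the other $\kappa + 1$ updates, it equals $1$ unless every coordinate of $u$ outside the block exceeds $R$ in absolute value.
In that case the normal conditional has precision at least $R^{2\kappa} I$, whatever the value of $w$.
Gaussian concentration then bounds the product by $\exp(4 \lambda^2 R^{2 - 2\kappa})$.

It follows that $e^\psi P^t e^{-\psi}$ has operator norm at most $\exp(2 (\kappa + 1) t \lambda^2 R^{2 - 2\kappa})$.
Given a large $t$, choose $R$ by $R^{2\kappa} = 4 (\kappa + 1) \lambda t$.
Then
\[
\langle 1_E, P^t 1_{D^c} \rangle
= \langle e^{-\psi} 1_E, (e^\psi P^t e^{-\psi}) 1_{D^c} \rangle
\le e^{-\lambda R^2 + \lambda R^2 / 2}
\le e^{-C_2 R^2} \Pi(E).
\]
Since $d_t(x) \ge 1 - P^t(x, D^c) - \Pi(D)$, the average of $d_t$ over $E$ is at least $1/2$ for large $t$.
This gives both inequalities.
Geometric ergodicity would force $\int d_t \, d\Pi$ to decay geometrically \citep{Nummelin1982}, which is impossible when $\kappa \ge 2$.
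\end{proof}

Together with Corollary~\ref{corollary:eiv}, this shows that $-\log \int d_t \, d\Pi$ has exact order $t^{1/\kappa}$.
So the bound of Theorem~\ref{theorem:main} is attained, up to constants, in both $U(x)$ and $\log(1/\e)$.

\subsection{Necessity of tameness}

The growth conditions alone do not give Corollary~\ref{corollary:clt}(ii).
On $\R^2$, take $\lambda > 21$ and
\[
U(x) = (1 + |x|^2) \left( 1 + \lambda \left[ \sin^2 x_1 + \sin^2 x_2 + (x_1 - x_2)^2 \right] \right).
\]
Then (A2) and (A3) hold with $a = 1/2$ and $\Lambda(h) = C h$, as for a bilinear model.
Let $Q_j$ be the square of side $\pi$ centered at $(j\pi, j\pi)$.
Integrating over the ball of radius $1/j$ at its center gives $\Pi(Q_j) \ge e^{-20 j^2}$ for large $j$, since $2\pi^2 < 20$.

A coordinate update which leaves $Q_j$ lands at a point with exactly one coordinate within $\pi/2$ of $j\pi$.
There, either $|x_1 - x_2| \ge \pi/4$ or one of the squared sines is at least $1/2$.
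The bracket is thus at least $1/2$, and $U \ge |x|^2 + \lambda j^2$.
The stationary two-variable Gibbs sampler visits such a point within $t$ iterations with probability at most $C t e^{-\lambda j^2}$.
For $t = \lfloor e^{(\lambda - 21) j^2} \rfloor$ this is $o(\Pi(Q_j))$.
Along these times, $\int d_t \, d\Pi \ge \Pi(Q_j)/2 \ge c t^{-20/(\lambda - 21)}$.
Any prescribed polynomial rate therefore fails when $\lambda$ is large.

\section{Conclusion and Future Directions}
\label{section:conclusion}

For a tame posterior, a convergence rate for the Gibbs sampler follows from the growth of the log density and of the information.
With normal priors and regular likelihood factors, it follows from the degree of the predictors.
Degree two always gives geometric ergodicity, and each higher degree gives a stretched exponential rate which cannot be improved in general.
Monte Carlo standard errors are asymptotically valid in all of these cases, so no model-specific drift calculation is needed to justify them.

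Our exponents are explicit, but our constants are not.
They depend on the data and the dimension, so the results do not give a numerical burn-in or its scaling with $n$.
Assumption (A2) also excludes polynomial tails in $x$, which occur for weakly identified random effects with unknown variance.
It would be useful to extend the vector field method to such tails, to supports whose constraints couple the blocks, and to nonsmooth likelihoods.
Finally, a particular sampler may converge faster than our bound, and finding the exact exponent for each tame posterior and blocking remains open.

\begin{thebibliography}{99}
\small

\bibitem[Albert(1992)]{Albert1992} Albert, J. H. (1992). Bayesian estimation of normal ogive item response curves using Gibbs sampling. \textit{J. Educ. Statist.} 17, 251--269.

\bibitem[Albert and Chib(1993)]{Albert1993} Albert, J. H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. \textit{J. Amer. Statist. Assoc.} 88, 669--679.

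\bibitem[Amit(1996)]{Amit1996} Amit, Y. (1996). Convergence properties of the Gibbs sampler for perturbations of Gaussians. \textit{Ann. Statist.} 24, 122--140.

\bibitem[Andrieu et al.(2026)]{Andrieu2026} Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2026). Weak Poincar\'e inequalities for Markov chains: theory and applications. \textit{Ann. Appl. Probab.} 36.

\bibitem[Ascolani et al.(2024)]{Ascolani2024} Ascolani, F., Lavenant, H. and Zanella, G. (2024). Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

\bibitem[Baxendale(2005)]{Baxendale2005} Baxendale, P. H. (2005). Renewal theory and computable convergence rates for geometrically ergodic Markov chains. \textit{Ann. Appl. Probab.} 15, 700--738.

\bibitem[Brown(2022)]{Brown2022} Brown, A. (2022). Geometric ergodicity of Gibbs samplers for Bayesian error-in-variable regression. arXiv:2209.08301.

\bibitem[Brown and Khare(2026)]{BrownKhare2026} Brown, A. and Khare, K. (2026). Hyper-V uniform ergodicity of Markov chains. arXiv:2608.12738.

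\bibitem[Carroll et al.(2006)]{Carroll2006} Carroll, R. J., Ruppert, D., Stefanski, L. A. and Crainiceanu, C. M. (2006). \textit{Measurement Error in Nonlinear Models}, 2nd ed. Chapman and Hall/CRC.

\bibitem[Chakraborty and Khare(2017)]{Chakraborty2017} Chakraborty, S. and Khare, K. (2017). Convergence properties of Gibbs samplers for Bayesian probit regression with proper priors. \textit{Electron. J. Stat.} 11, 177--210.

\bibitem[Chlebicka et al.(2025)]{Chlebicka2025} Chlebicka, I., {\L}atuszy\'nski, K. and Miasojedow, B. (2025). Solidarity of Gibbs samplers: the spectral gap. \textit{Ann. Appl. Probab.} 35.

\bibitem[Choi and Hobert(2013)]{Choi2013} Choi, H. M. and Hobert, J. P. (2013). The P\'olya-Gamma Gibbs sampler for Bayesian logistic regression is uniformly ergodic. \textit{Electron. J. Stat.} 7, 2054--2064.

\bibitem[Davies(1987)]{Davies1987} Davies, E. B. (1987). Explicit constants for Gaussian upper bounds on heat kernels. \textit{Amer. J. Math.} 109, 319--333.

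\bibitem[Dellaportas and Stephens(1995)]{Dellaportas1995} Dellaportas, P. and Stephens, D. A. (1995). Bayesian analysis of errors-in-variables regression models. \textit{Biometrics} 51, 1085--1095.

\bibitem[van den Dries(1998)]{Dries1998} van den Dries, L. (1998). \textit{Tame Topology and O-minimal Structures}. Cambridge University Press.

\bibitem[Fefferman and Shvartsman(2018)]{Fefferman2018} Fefferman, C. and Shvartsman, P. (2018). Sharp finiteness principles for Lipschitz selections. \textit{Geom. Funct. Anal.} 28, 1641--1705.

\bibitem[Gao et al.(2026)]{Gao2026} Gao, M., Roberts, G. O. and Wang, A. Q. (2026). Weak Poincar\'e inequalities for two-component deterministic-scan Metropolis-within-Gibbs samplers. arXiv:2602.14692.

\bibitem[Gordin and Lif\v{s}ic(1978)]{Gordin1978} Gordin, M. I. and Lif\v{s}ic, B. A. (1978). The central limit theorem for stationary Markov processes. \textit{Soviet Math. Dokl.} 19, 392--394.

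\bibitem[Goyal et al.(2025)]{Goyal2025} Goyal, A., Deligiannidis, G. and Kantas, N. (2025). Mixing time bounds for the Gibbs sampler under isoperimetry. arXiv:2506.22258.

\bibitem[Haj{\l}asz(1996)]{Hajlasz1996} Haj{\l}asz, P. (1996). Sobolev spaces on an arbitrary metric space. \textit{Potential Anal.} 5, 403--415.

\bibitem[Hwang and Sheu(1998)]{Hwang1998} Hwang, C.-R. and Sheu, S.-J. (1998). On the geometrical convergence of Gibbs sampler in $\R^d$. \textit{J. Multivariate Anal.} 66, 22--37.

\bibitem[Jones(2004)]{Jones2004} Jones, G. L. (2004). On the Markov chain central limit theorem. \textit{Probab. Surv.} 1, 299--320.

\bibitem[Kurdyka(1998)]{Kurdyka1998} Kurdyka, K. (1998). On gradients of functions definable in o-minimal structures. \textit{Ann. Inst. Fourier} 48, 769--783.

\bibitem[Louis(1982)]{Louis1982} Louis, T. A. (1982). Finding the observed information matrix when using the EM algorithm. \textit{J. R. Stat. Soc. Ser. B} 44, 226--233.

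\bibitem[Meyn and Tweedie(2009)]{Meyn2009} Meyn, S. and Tweedie, R. L. (2009). \textit{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

\bibitem[Mostowski(1985)]{Mostowski1985} Mostowski, T. (1985). Lipschitz equisingularity. \textit{Dissertationes Math.} 243.

\bibitem[Nummelin and Tuominen(1982)]{Nummelin1982} Nummelin, E. and Tuominen, P. (1982). Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory. \textit{Stochastic Process. Appl.} 12, 187--202.

\bibitem[Parusi\'nski and Rainer(2023)]{Parusinski2023} Parusi\'nski, A. and Rainer, A. (2023). Definable Lipschitz selections for affine-set valued maps. arXiv:2306.09155.

\bibitem[Polson et al.(2013)]{Polson2013} Polson, N. G., Scott, J. G. and Windle, J. (2013). Bayesian inference for logistic models using P\'olya-Gamma latent variables. \textit{J. Amer. Statist. Assoc.} 108, 1339--1349.

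\bibitem[Richardson and Gilks(1993)]{Richardson1993} Richardson, S. and Gilks, W. R. (1993). Conditional independence models for epidemiological studies with covariate measurement error. \textit{Stat. Med.} 12, 1703--1722.

\bibitem[R\"ockner and Wang(2001)]{Rockner2001} R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \textit{J. Funct. Anal.} 185, 564--603.

\bibitem[Speissegger(1999)]{Speissegger1999} Speissegger, P. (1999). The Pfaffian closure of an o-minimal structure. \textit{J. Reine Angew. Math.} 508, 189--211.

\bibitem[Vats et al.(2019)]{Vats2019} Vats, D., Flegal, J. M. and Jones, G. L. (2019). Multivariate output analysis for Markov chain Monte Carlo. \textit{Biometrika} 106, 321--337.

\bibitem[Wang and Roy(2018)]{Wang2018} Wang, X. and Roy, V. (2018). Analysis of the P\'olya-Gamma block Gibbs sampler for Bayesian logistic linear mixed models. \textit{Statist. Probab. Lett.} 137, 251--256.

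\end{thebibliography}

\end{document}
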